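\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\im}{\mathrm i}
\newcommand{\Jup}{J^{\uparrow}}
\newcommand{\Jdown}{J^{\downarrow}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Bes}{\mathscr B}
\newcommand{\Err}{\mathrm O}

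\begin{document}

\title[Optimal rates on varying Hilbert spaces]{Optimal rates for the functional calculus of sectorial operators on varying Hilbert spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mugnolo, Nittka and Post proved that if two sectorial forms on different Hilbert spaces are quasi-unitarily equivalent up to an error $\delta$, then functions of the associated operators agree up to $\Err(\delta)$, provided the function decays like $|z|^{-s}$ with $s>1/2$. We estimate the error for all bounded holomorphic functions and prove a lower bound of the same form. This determines the worst possible error, up to constants, for every regular rate of decay and every semi-angle $\theta_0$ of the forms. At the critical decay $|z|^{-1/2}$ it is $\delta(\log 1/\delta)^{\theta_0/\pi}$ if $\theta_0>0$, and $\delta\log\log 1/\delta$ for symmetric forms. The main tool is a sharp substitute for the square root property: the form domain lies between the real interpolation spaces $(H,D(A))_{1/2,r}$ and $(H,D(A))_{1/2,r'}$, where $1/r=1/2+\theta_0/\pi$.
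\end{abstract}

\maketitle

\section{Introduction}

A small perturbation of a sectorial form changes the resolvent of the associated operator only a little in norm, see Chapter~VI of~\cite{Kat95}. In many problems, such as thin tubes shrinking to a graph, the Hilbert space changes together with the form. For non-negative forms, Post~\cite{Pos06,Pos12} introduced quasi-unitary equivalence to handle this situation. Two forms $a_0$ and $a_\eps$ on spaces $H_0$ and $H_\eps$ are compared by means of operators $\Jup\colon H_0\to H_\eps$ and $\Jdown\colon H_\eps\to H_0$ which are unitary and intertwine the forms up to an error $\delta$.

Mugnolo, Nittka and Post~\cite{MNP13} extended this notion to sectorial forms. Their main result on the functional calculus, Theorem~3.7 of~\cite{MNP13}, states that
\begin{equation}\label{eq:MNP}
 \|\phi(A_\eps)-\Jup\phi(A_0)\Jdown\|\le C_\phi\,\delta
\end{equation}
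if $\phi$ is bounded and holomorphic on a sector and $\phi(z)=\Err(|z|^{-s})$ for some $s>1/2$. They point out that their method does not reach $0<s\le1/2$. For merely bounded $\phi$ they obtain the rate $\delta$ on vectors in $D(A_\eps)$.

Later work on the functional calculus mostly concerns self-adjoint operators. There the left-hand side of~\eqref{eq:MNP} is known to tend to zero with $\delta$ if $\phi$ is continuous and $(1+t)^{1/2}\phi(t)$ has a limit at infinity, and the rate is linear for a smaller class of functions, see~\cite{Pos12} and Corollary~1.2 of~\cite{PS18}. The relation to Weidmann's generalised resolvent convergence is clarified in~\cite{PZ22}, and a streamlined qualitative theory is given in~\cite{TWXZ26}. Spectra of non-self-adjoint operators on varying spaces are studied in~\cite{Bog17,Ros18}. To our knowledge, the optimal rate at the critical decay was not known even in the self-adjoint case.

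In this article we determine the size of the left-hand side of~\eqref{eq:MNP}. Suppose that the forms take their values in a sector of semi-angle $\theta_0>0$, and let $m_k$ be the supremum of $|\phi(z)|$ for $|z|$ of order $4^k$. We show that the error is at most a constant times
\begin{equation}\label{eq:intro}
 \delta\Bigl(\sum_{2^k\le1/\delta}(2^km_k)^{\pi/\theta_0}\Bigr)^{\theta_0/\pi}+\sup_{2^k>1/\delta}m_k
\end{equation}
for every bounded holomorphic $\phi$ (Theorem~\ref{thm:upper}). Conversely, for every $\phi$ and $\delta$ there are forms for which the error is at least a constant times the same expression, with the suprema $m_k$ now taken on the real axis (Theorem~\ref{thm:lower}). For $\theta_0=0$ both statements hold with the norm of a weighted triangular truncation in place of the $\ell^{\pi/\theta_0}$-norm. For $\phi(z)=(1+z)^{-s}$ the optimal rate as $\delta\to0$ is therefore
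\begin{equation}\label{eq:rates}
 \varrho_s(\delta):=\begin{cases}
 \delta^{2s},&0<s<1/2,\\
 \delta\,(\log 1/\delta)^{\theta_0/\pi},&s=1/2,\ \theta_0>0,\\
 \delta\,\log\log 1/\delta,&s=1/2,\ \theta_0=0,\\
 \delta,&s>1/2.
 \end{cases}
\end{equation}
In particular, \eqref{eq:MNP} is false for $s=1/2$. For regular $\phi$ and $\theta_0>0$ it holds for all forms if and only if $t^{1/2}\phi(t)$ belongs to $L^{\pi/\theta_0}([1,\infty),\mathrm dt/t)$, see Corollary~\ref{cor:rates}.

The angle enters because the form domain $V$ may differ from $D(A^{1/2})=(H,D(A))_{1/2,2}$, as McIntosh~\cite{McI72} showed; see~\cite{Kat61,Lio62} for the origin of this problem and~\cite{CK21} for more recent abstract criteria. We prove that nevertheless
\[
 (H,D(A))_{1/2,r}\subset V\subset(H,D(A))_{1/2,r'},\qquad
 r=\frac{2\pi}{\pi+2\theta_0},\quad r'=\frac{2\pi}{\pi-2\theta_0},
\]
and that neither exponent can be improved (Theorem~\ref{thm:embedding} and Corollary~\ref{cor:exponent}). This connects the classical identity $V=D(A^{1/2})$ for symmetric forms with the elementary inclusions for the exponents $1$ and $\infty$. Related power-type estimates for chains of Galerkin projections, in terms of a stability constant, can be found in~\cite{Fei22,Gan26}.

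Several ideas in the proofs are borrowed. We estimate a matrix by applying the Crouzeix--Delyon theorem~\cite{CD03} modulo a Blaschke product, a device familiar from the work of Nikolski~\cite{Nik06}. The relation between an angle $\pi/(2q)$ and the exponent $q$ is classical for Schatten classes~\cite{GK69}. Triangular sums are treated by the bisection argument of Christ and Kiselev~\cite{CK01}. Our examples combine lacunary spectra with triangular matrices, as McIntosh's does, and the double logarithm in~\eqref{eq:rates} is of the same nature as the one found by Aleksandrov and Peller~\cite{AP11} for the absolute value.

Section~\ref{sec:notation} fixes the notation. The upper bounds are proved in Section~\ref{sec:abstract}, where we also note that a connectedness assumption in the spectral results of~\cite{MNP13} is unnecessary. Section~\ref{sec:optimal} contains the lower bounds and the explicit rates.

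\section{Notation}\label{sec:notation}

We fix angles $0\le\theta_0<\pi/2$ and $\theta_0<\theta<\pi$, and a number $\kappa\ge1$. Unless stated otherwise, $C$ and $c$ denote positive constants that depend only on these three numbers. We write $\Sigma_\theta:=\{z\ne0:|\arg z|<\theta\}$ and $\overline\Sigma_0:=[0,\infty)$, and we put
\[
 p:=\frac\pi{\theta_0}\in(2,\infty],\qquad \frac1r:=\frac12+\frac1p,\qquad\frac1{r'}:=\frac12-\frac1p .
\]
Inner products are linear in the first argument, and $D_\nu$ is the diagonal matrix with entries $\nu_k$.

\begin{definition}
A sesquilinear form $a$ with dense domain $V$ in a Hilbert space $H$ is \emph{normalised} if
\[
 a(u,u)\in\overline\Sigma_{\theta_0}\quad\text{and}\quad\|u\|_V^2:=\Re a(u,u)\ge\|u\|_H^2\qquad\text{for all }u\in V,
\]
and $V$ is complete for $\|\cdot\|_V$.
\end{definition}

Such a form is bounded on $V$ by $1+\tan\theta_0$. The associated operator $A$ is m-sectorial, $\|A^{-1}\|\le1$, and $A^*$ is associated with the normalised form $a^*(u,v):=\overline{a(v,u)}$. Let $\Gamma:=\partial\Sigma_{(\theta_0+\theta)/2}$, oriented so that the spectrum lies to its left, and let $R(z,A):=(z-A)^{-1}$. The location of the numerical range gives
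\begin{equation}\label{eq:res}
 (1+|z|)\|R(z,A)\|+\|AR(z,A)\|\le C\qquad(z\in\Gamma).
\end{equation}
If $\psi$ and $z\psi(z)$ are in $H^\infty(\Sigma_\theta)$, then $\psi(A)=\frac1{2\pi\im}\int_\Gamma\psi(z)R(z,A)\dd z$.

We use the following theorem of Crouzeix and Delyon, see~\cite{CD03} and Corollary~7.1.17 of~\cite{Haa06}. If $T$ is an invertible m-sectorial operator with numerical range in $\overline\Sigma_\alpha$, where $\alpha<\pi/2$ and $\alpha<\beta<\pi$, then
\begin{equation}\label{eq:CD}
 \|\phi(T)\|\le(2+2/\sqrt3)\sup\nolimits_{\Sigma_\beta}|\phi|\qquad\text{for all }\phi\in H^\infty(\Sigma_\beta).
\end{equation}

The next notion is Definition~2.3 of~\cite{MNP13}.

\begin{definition}\label{def:que}
Let $0<\delta\le1$. Normalised forms $a_0$ and $a_\eps$ with domains $V_0\subset H_0$ and $V_\eps\subset H_\eps$ are \emph{$\delta$-$\kappa$-quasi-unitarily equivalent} if there are bounded operators $\Jup\colon H_0\to H_\eps$, $\Jdown\colon H_\eps\to H_0$, $\Jup_1\colon V_0\to V_\eps$ and $\Jdown_1\colon V_\eps\to V_0$ with
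\begin{subequations}
\begin{gather}
 \|\Jup-\Jup_1\|_{V_0\to H_\eps}\le\delta,\qquad\|\Jdown-\Jdown_1\|_{V_\eps\to H_0}\le\delta,\label{A1}\\
 \|\Jdown-(\Jup)^*\|\le\delta,\qquad\|\Jup\|\le\kappa,\qquad\|\Jdown\|\le\kappa,\label{A2}\\
 \|1-\Jdown\Jup\|_{V_0\to H_0}\le\delta,\qquad\|1-\Jup\Jdown\|_{V_\eps\to H_\eps}\le\delta,\label{A3}\\
 |a_0(f,\Jdown_1u)-a_\eps(\Jup_1f,u)|\le\delta\|f\|_{V_0}\|u\|_{V_\eps}\qquad(f\in V_0,\ u\in V_\eps).\label{A4}
\end{gather}
\end{subequations}
For $\phi\in H^\infty(\Sigma_\theta)$ we denote by $E(\phi,\delta)$ the supremum of $\|\phi(A_\eps)-\Jup\phi(A_0)\Jdown\|$ over all such forms and identification operators.
\end{definition}

\begin{remark}\label{rem:normalise}
The normalisation costs no generality. The forms in~\cite{MNP13} satisfy
\[
 |a(u,v)|\le M\|u\|_V\|v\|_V,\quad \Re a(u,u)+\omega\|u\|_H^2\ge\alpha\|u\|_V^2,\quad\|u\|_H\le c_V\|u\|_V
\]
with uniform constants. Then $c_V^2\alpha^{-1}(a+\omega)$ is normalised for a uniformly equivalent norm on $V$. One may take $\theta_0=\arctan(M/\alpha)$, or any smaller angle whose sector contains the values of the shifted forms. By~\eqref{A1} and~\eqref{A2} the shift preserves~\eqref{A4} up to a constant factor in $\delta$, and $\phi$ undergoes an affine change of variable.
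\end{remark}

For a matrix $W=(W_{jk})$ let $W_-$ be the matrix that retains the entries with $k\le j$ and is zero otherwise.

\begin{definition}
For a non-negative sequence $\nu=(\nu_k)_{k\ge0}$ we set
\[
 N(\nu):=\|\nu\|_{\ell^p}\quad\text{if }\theta_0>0,\qquad\qquad N(\nu):=\sup_W\|W_-D_\nu\|\quad\text{if }\theta_0=0,
\]
where $W=(W_{jk})_{0\le j,k\le l}$ runs through all contractions of all sizes. Finite sequences are extended by zero.
\end{definition}

In both cases $N$ is homogeneous, monotone and countably subadditive, it is not increased by shifting the sequence in either direction, and
\begin{equation}\label{eq:N}
 \|\nu\|_{\ell^\infty}\le\|\nu\|_{\ell^p}\le N(\nu)\le\|\nu\|_{\ell^1}.
\end{equation}

Given $\delta\in(0,1]$, let $n=n(\delta)\ge0$ be the integer with $2^n\le1/\delta<2^{n+1}$. For a non-negative sequence $m$ put
\[
 \Phi_\delta(m):=\delta\,N\bigl((2^km_k)_{0\le k\le n}\bigr)+\sup_{k>n}m_k .
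\]
For $\theta_0>0$ this is the expression~\eqref{eq:intro}. With $\phi\in H^\infty(\Sigma_\theta)$ we associate the sequences
\[
 m_k(\phi):=\sup\{|\phi(z)|:z\in\Sigma_\theta,\ 4^k\le|z|\le4^{k+1}\},\qquad
 m_k^\R(\phi):=\max_{4^k\le t\le4^{k+1}}|\phi(t)|,
\]
except that $m_0(\phi)$ is the supremum over all $z\in\Sigma_\theta$ with $|z|\le4$.

\section{Abstract results}\label{sec:abstract}

\subsection{The form domain}
In this subsection $a$ is a normalised form with operator $A$. We begin with a lemma about matrices.

\begin{lemma}\label{lem:matrix}
Let $\theta_0>0$ and $q:=\pi/(2\theta_0)$. Let $T$ be a square matrix with numerical range in $\overline\Sigma_{\theta_0}$ whose eigenvalues $d_k$, listed with algebraic multiplicity, are positive. Then $\|T\|\le7\|d\|_{\ell^q}$.
\end{lemma}

\begin{proof}
Replacing $T$ by $T+t$ and letting $t\downarrow0$, we may assume that the numerical range is a compact subset of $\Sigma_{\theta_0}$. On this sector $\Re z^q>0$, so each factor of
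\[
 b(z):=\prod_k\frac{z^q-d_k^q}{z^q+d_k^q}
\]
has modulus at most $1$ and differs from $1$ by at most $2d_k^q/|z|^q$. Since $q>1$,
\[
 |z(1-b(z))|\le2|z|\min\bigl\{1,\|d\|_{\ell^q}^q/|z|^q\bigr\}\le2\|d\|_{\ell^q}.
\]
The function $b$ is a holomorphic multiple of the characteristic polynomial of $T$, whence $b(T)=0$. Thus $T=T(1-b(T))$, and~\eqref{eq:CD} with $\beta=\theta_0$ proves the claim.
\end{proof}

For $x\in D(A)$ and $k\ge0$ we write
\[
 |x|_k:=\max\{2^k\|x\|_H,\,2^{-k}\|Ax\|_H\}.
\]
The following inequality is responsible for the exponent $\pi/\theta_0$.

\begin{proposition}\label{prp:sum}
For all finite sequences $(x_k)$ in $D(A)$,
\[
 \Bigl\|\sum_kx_k\Bigr\|_V\le C\Bigl(\sum_k|x_k|_k^r\Bigr)^{1/r}.
\]
\end{proposition}

\begin{proof}
Put $c_k:=|x_k|_k$ and discard the indices with $c_k=0$. The matrix $G_{jk}:=a(x_k,x_j)$ has numerical range in $\overline\Sigma_{\theta_0}$, and
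\[
 |G_{jk}|\le\|Ax_k\|\,\|x_j\|\le2^{k-j}c_jc_k .
\]
We have to estimate $\Re\ip{G\mathbf1}{\mathbf1}$, where $\mathbf1=(1,\dots,1)$. If $\theta_0=0$, then $G$ is Hermitian. Hence $|G_{jk}|\le2^{-|j-k|}c_jc_k$, which gives the bound $3\sum c_k^2$.

Let $\theta_0>0$. The bound on the entries shows that $|\ip{G_-\xi}{\xi}|\le2\|D_c\xi\|^2$. Set $\gamma:=2/\sin\theta_0$. A disc with centre $t\ge0$ and radius $t\sin\theta_0$ lies in $\overline\Sigma_{\theta_0}$, so this sector contains the numerical range of $\gamma D_c^2-G_-$. It therefore also contains that of
\[
 T:=G+(\gamma D_c^2-G_-),
\]
and $\Re\ip{G\mathbf1}{\mathbf1}\le\Re\ip{T\mathbf1}{\mathbf1}$. The matrix $T$ is upper triangular with diagonal $(\gamma c_k^2)$.

Let $y_k:=c_k^{r/2}$. Then $D_y^{-1}TD_y^{-1}$ satisfies the assumptions of Lemma~\ref{lem:matrix}, with eigenvalues $\gamma c_k^{2-r}$. As $1+1/q=2/r$, we have $q(2-r)=r$, and we obtain
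\[
 \Re\ip{T\mathbf1}{\mathbf1}\le\|D_y^{-1}TD_y^{-1}\|\,\|y\|^2\le7\gamma\Bigl(\sum c_k^r\Bigr)^{1/q}\sum c_k^r=7\gamma\Bigl(\sum c_k^r\Bigr)^{2/r}.\qedhere
\]
\end{proof}

Next we record a Littlewood--Paley decomposition of the usual kind. Let
\[
 \eta_0(z):=\frac{1+3z}{(1+z)^3},\qquad\eta_k(z):=\eta_0(4^{-k}z)-\eta_0(4^{1-k}z)\quad(k\ge1).
\]
For $f\in H$ we call $f_k:=\eta_k(A)f$ the \emph{pieces} of $f$ with respect to $A$, and
\[
 g_k:=\|f_k\|+4^{-k}\|Af_k\|+4^k\|A^{-1}f_k\|
\]
their \emph{weights}.

\begin{lemma}\label{lem:LP}
We have $f=\sum_kf_k$ in $H$ and $\|g\|_{\ell^2}\le C\|f\|$. For finitely many scalars $\beta_k$,
\begin{equation}\label{eq:synth}
 \Bigl\|\sum_k\beta_kf_k\Bigr\|\le C\Bigl(\sum_k|\beta_k|^2g_k^2\Bigr)^{1/2}.
\end{equation}
Moreover, for $z\in\Gamma$,
\begin{equation}\label{eq:local}
 \|R(z,A)f_k\|+2^{-k}\|R(z,A)f_k\|_V+4^{-k}\|AR(z,A)f_k\|\le\frac{Cg_k}{4^k+|z|}.
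\end{equation}
\end{lemma}

\begin{proof}
The partial sums $\eta_0(4^{-l}A)f$ converge to $f$, because $\eta_0(z)=3(1+z)^{-2}-2(1+z)^{-3}$ and $(1+4^{-l}A)^{-1}\to1$ strongly.

On the right half-plane $|\eta_0(z)|\le C|z|^{-2}$ and $|1-\eta_0(z)|\le C|z|^2$. Hence $\sum_{k\ge1}|(4^{-k}z)^i\eta_k(z)|\le C$ there for $i=-1,0,1$. We apply~\eqref{eq:CD} to the finite sums $\sum_{k\ge1}\pm(4^{-k}z)^i\eta_k(z)$ and average over the signs. This gives $\sum_{k\ge1}g_k^2\le C\|f\|^2$. The bound for $g_0$ follows from~\eqref{eq:CD} and $\|A^{-1}\|\le1$.

Let $v\in H$ have pieces $v_j$ and weights $h_j$ with respect to $A^*$. Moving $A$ or $A^{-1}$ across the inner product, we find $|\ip{f_k}{v_j}|\le4^{-|j-k|}g_kh_j$. Summation and duality give~\eqref{eq:synth}.

Finally, \eqref{eq:res} yields
\[
 \|R(z,A)f_k\|\le C\min\Bigl\{\frac{\|f_k\|}{|z|},\|A^{-1}f_k\|\Bigr\},\qquad
 \|AR(z,A)f_k\|\le C\min\Bigl\{\frac{\|Af_k\|}{|z|},\|f_k\|\Bigr\}.
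\]
Together with $\|x\|_V^2\le\|Ax\|\|x\|$ this proves~\eqref{eq:local}.
\end{proof}

For $1\le\rho<\infty$ let $\Bes_\rho(A)$ be the space of all sums $x=\sum_{k\ge0}x_k$ with $x_k\in D(A)$ and $(|x_k|_k)\in\ell^\rho$, normed by the infimum of these $\ell^\rho$-norms. This is the description of $(H,D(A))_{1/2,\rho}$ by the discrete $J$-method, see Chapter~3 of~\cite{BL76}.

\begin{theorem}\label{thm:embedding}
Every normalised form satisfies $\Bes_r(A)\subset V\subset\Bes_{r'}(A)$, and the norms of the two embeddings are bounded in terms of $\theta_0$ alone.
\end{theorem}

\begin{proof}
The first inclusion follows from Proposition~\ref{prp:sum} and the completeness of $V$. For the second, let $v\in V$ have pieces $v_k$. Given finitely many $y_k\in H$, put
\[
 x_k:=2^k(A^{-1}\eta_k(A))^*y_k,\qquad x_k':=2^{-k}\eta_k(A)^*y_k.
\]
Then $a(v,x_k)=2^k\ip{v_k}{y_k}$ and $a(v,x_k')=2^{-k}\ip{Av_k}{y_k}$. By Lemma~\ref{lem:LP}, the norms $|x_k|_k$ and $|x_k'|_k$, formed with $A^*$, are at most $C\|y_k\|$. Proposition~\ref{prp:sum} for $a^*$ now gives
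\[
 \Bigl|\sum_k2^k\ip{v_k}{y_k}\Bigr|+\Bigl|\sum_k2^{-k}\ip{Av_k}{y_k}\Bigr|\le C\|v\|_V\Bigl(\sum_k\|y_k\|^r\Bigr)^{1/r}.
\]
By duality, $(|v_k|_k)$ has $\ell^{r'}$-norm at most $C\|v\|_V$.
\end{proof}

\subsection{Functional calculus}
We need two more auxiliary estimates. The first is a form of the Christ--Kiselev lemma~\cite{CK01}.

\begin{lemma}\label{lem:triangle}
For every matrix $W=(W_{jk})_{0\le j,k\le l}$ and every non-negative sequence $\nu$,
\[
 \|W_-D_\nu\|_{\ell^2\to\ell^2}\le C\|W\|_{\ell^r\to\ell^2}\,N(\nu).
\]
\end{lemma}

\begin{proof}
For $\theta_0=0$ this is the definition of $N$. Let $\theta_0>0$ and $\|W\|_{\ell^r\to\ell^2}=1$. For an interval $I$ of indices let $\tau(I)$ be the norm of the part of $W_-D_\nu$ with $j,k\in I$, and let $\nu(I):=(\sum_{k\in I}\nu_k^p)^{1/p}$.

Choose $i\in I$ such that $I':=\{k\in I:k<i\}$ and $I'':=\{k\in I:k>i\}$ each carry at most half of $\nu(I)^p$. The triangle $\{k\le j\}$ over $I$ is the disjoint union of the rectangle $\{k\le i\le j\}$ and the triangles over $I'$ and $I''$. The rectangle contributes at most $\nu(I)$ by H\"older's inequality, and the two triangles form a block diagonal matrix. Thus
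\[
 \tau(I)\le\nu(I)+\max\{\tau(I'),\tau(I'')\}.
\]
Induction on the length of $I$ gives $\tau(I)\le(1-2^{-1/p})^{-1}\nu(I)$.
\end{proof}

In the next two statements $\psi$ and $z\psi(z)$ belong to $H^\infty(\Sigma_\theta)$. We put
\[
 \mu_k:=2^km_k(\psi),\qquad\tilde\mu_k:=\sum_{l\ge0}2^{-|k-l|}\mu_l .
\]
The properties of $N$ imply $N(\tilde\mu)\le3N(\mu)<\infty$.

\begin{lemma}\label{lem:psi}
Let $a$ be normalised, and let $f\in H$ have pieces $f_k$ and weights $g_k$. Then
\[
 |\psi(A)f_k|_k\le C\tilde\mu_kg_k\qquad\text{and}\qquad\|\psi(A)\|_{H\to V}\le CN(\mu).
\]
\end{lemma}

\begin{proof}
By~\eqref{eq:local},
\[
 |\psi(A)f_k|_k\le C2^kg_k\int_\Gamma\frac{|\psi(z)|\,|\mathrm dz|}{4^k+|z|}\le Cg_k\sum_l2^km_l(\psi)\min\{1,4^{l-k}\}=C\tilde\mu_kg_k.
\]
Proposition~\ref{prp:sum} and H\"older's inequality give $\|\psi(A)f\|_V\le C\|\tilde\mu\|_{\ell^p}\|g\|_{\ell^2}$, which implies the second claim.
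\end{proof}

From now on $a_0$ and $a_\eps$ are as in Definition~\ref{def:que}, and $R_0(z)$, $R_\eps(z)$ denote the resolvents of the associated operators.

\begin{proposition}\label{prp:key}
We have $\|\psi(A_\eps)\Jup-\Jup\psi(A_0)\|\le C\delta N(\mu)$.
\end{proposition}

\begin{proof}
Let $f\in H_0$ have pieces $f_k$ and weights $g_k$ with respect to $A_0$, and let $u\in H_\eps$ have pieces $u_j$ and weights $h_j$ with respect to $A_\eps^*$. By Lemma~\ref{lem:LP} it suffices to show that
\begin{equation}\label{eq:goal}
 \Bigl|\sum_{j,k\le l}\ip{(\psi(A_\eps)\Jup-\Jup\psi(A_0))f_k}{u_j}\Bigr|\le C\delta N(\mu)\|g\|_{\ell^2}\|h\|_{\ell^2}
\end{equation}
for all $l$. Put $X:=\Jup-\Jup_1$ and $Y:=(\Jup)^*-\Jdown_1$, so that $\|X\|_{V_0\to H_\eps}\le\delta$ and $\|Y\|_{V_\eps\to H_0}\le2\delta$. For $z\in\Gamma$ write $F:=R_0(z)f_k$ and $U:=R_\eps(z)^*u_j$. Since $f_k=(z-A_0)F$ and $u_j=(\bar z-A_\eps^*)U$,
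\begin{align*}
 \ip{(R_\eps(z)\Jup-\Jup R_0(z))f_k}{u_j}
 &=\ip{\Jup F}{A_\eps^*U}-\ip{A_0F}{(\Jup)^*U}\\
 &=\ip{XF}{A_\eps^*U}-\ip{A_0F}{YU}+\bigl(a_\eps(\Jup_1F,U)-a_0(F,\Jdown_1U)\bigr).
\end{align*}
We integrate against $\psi(z)\dd z/(2\pi\im)$ and denote the three resulting terms by $\mathcal X_{jk}$, $-\mathcal Y_{jk}$ and $\mathcal Z_{jk}$. On $\Gamma$ we have $|\psi(z)|\le2N(\mu)\min\{1,|z|^{-1/2}\}$. We abbreviate $w(t):=(4^j+t)^{-1}(4^k+t)^{-1}$ and note that
\begin{equation}\label{eq:integrals}
 \int_0^\infty t^{-1/2}w(t)\dd t=\frac{\pi2^{-j-k}}{2^j+2^k},\qquad\int_0^\infty t^{1/2}w(t)\dd t=\frac\pi{2^j+2^k}.
\end{equation}

\emph{The terms $\mathcal Z_{jk}$.} By~\eqref{A4} and~\eqref{eq:local},
\[
 |\mathcal Z_{jk}|\le C\delta N(\mu)g_kh_j2^{j+k}\int_0^\infty w(t)\dd t\le C\delta N(\mu)(1+|j-k|)2^{-|j-k|}g_kh_j.
\]
Their sum is bounded as required in~\eqref{eq:goal}.

\emph{The terms $\mathcal X_{jk}$.} For $j<k$, \eqref{eq:local} and~\eqref{eq:integrals} give
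\[
 |\mathcal X_{jk}|\le C\delta N(\mu)g_kh_j2^k4^j\int_0^\infty t^{-1/2}w(t)\dd t\le C\delta N(\mu)2^{j-k}g_kh_j.
\]
For $j\ge k$ we insert $A_\eps^*U=\bar zU-u_j$. With $x_k:=\psi(A_0)f_k$ we obtain
\[
 |\mathcal X_{jk}+\ip{Xx_k}{u_j}|\le C\delta N(\mu)g_kh_j2^k\int_0^\infty t^{1/2}w(t)\dd t\le C\delta N(\mu)2^{k-j}g_kh_j.
\]
Both bounds can be summed as before. What remains is the triangular sum of the numbers $\ip{Xx_k}{u_j}$ over $k\le j\le l$. Set
\[
 W_{jk}:=\frac{\ip{Xx_k}{u_j}}{\tilde\mu_kg_kh_j}\qquad(0\le j,k\le l).
\]
If the denominator vanishes, so does the numerator, and we let $W_{jk}:=0$. Proposition~\ref{prp:sum}, Lemma~\ref{lem:psi} and~\eqref{eq:synth} show that, for all scalars $\alpha_k$ and $\beta_j$,
\[
 \Bigl|\sum_{j,k}W_{jk}\alpha_k\bar\beta_j\Bigr|\le\delta\Bigl\|\sum_k\frac{\alpha_kx_k}{\tilde\mu_kg_k}\Bigr\|_{V_0}\Bigl\|\sum_j\frac{\beta_ju_j}{h_j}\Bigr\|\le C\delta\|\alpha\|_{\ell^r}\|\beta\|_{\ell^2}.
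\]
The triangular sum equals $\ip{W_-D_{\tilde\mu}g}{h}$. By Lemma~\ref{lem:triangle} its modulus is at most $C\delta N(\tilde\mu)\|g\|_{\ell^2}\|h\|_{\ell^2}$.

\emph{The terms $\mathcal Y_{jk}$.} Let $\psi^*(z):=\overline{\psi(\bar z)}$. Complex conjugation and the substitution $z\mapsto\bar z$ give
\[
 \overline{\mathcal Y_{jk}}=\frac1{2\pi\im}\int_\Gamma\psi^*(z)\ip{YR(z,A_\eps^*)u_j}{A_0R(z,A_0^*)^*f_k}\dd z.
\]
This is an expression of the type $\mathcal X$, with $(A_\eps^*,A_0^*,Y,\psi^*,u,f)$ in place of $(A_0,A_\eps,X,\psi,f,u)$. The previous step used no property of $X$ other than its norm, and $m_k(\psi^*)=m_k(\psi)$. Hence it applies here too, and~\eqref{eq:goal} follows.
\end{proof}

We come to the main result. It requires no decay of $\phi$.

\begin{theorem}\label{thm:upper}
Let the normalised forms $a_0$ and $a_\eps$ be $\delta$-$\kappa$-quasi-unitarily equivalent, and let $\phi\in H^\infty(\Sigma_\theta)$. Then
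\[
 \|\phi(A_\eps)-\Jup\phi(A_0)\Jdown\|\le C\,\Phi_\delta(m(\phi)),
\]
where $C$ depends only on $\theta_0$, $\theta$ and $\kappa$. The same bound holds for the norms of
\[
 \phi(A_\eps)\Jup-\Jup\phi(A_0),\qquad\Jdown\phi(A_\eps)-\phi(A_0)\Jdown,\qquad\phi(A_0)-\Jdown\phi(A_\eps)\Jup .
\]
\end{theorem}

\begin{proof}
Write $m_k:=m_k(\phi)$ and $\psi(z):=\phi(z)/(1+\delta^2z)$. On $\Sigma_\theta$ we have $|1+\delta^2z|\ge c(1+\delta^2|z|)$. Since $\delta^24^k\le\delta2^k$ for $k\le n$,
\[
 \|\phi-\psi\|_\infty\le C\sup_km_k\min\{1,\delta^24^k\}\le C\Phi_\delta(m).
\]
By~\eqref{eq:CD} and~\eqref{A2} it is therefore enough to prove the four estimates for $\psi(A_0)$ and $\psi(A_\eps)$. The sequence $\mu$ belonging to $\psi$ satisfies $\mu_k\le C2^km_k$ for $k\le n$ and $\mu_k\le C\delta^{-2}2^{-k}m_k$ for $k>n$. Using~\eqref{eq:N} for the second part, we get
\[
 \delta N(\mu)\le C\Phi_\delta(m).
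\]

Proposition~\ref{prp:key} gives the desired bound for $\Omega:=\psi(A_\eps)\Jup-\Jup\psi(A_0)$. By~\eqref{A3} and Lemma~\ref{lem:psi}, $\|(1-\Jdown\Jup)\psi(A_0)\|\le C\delta N(\mu)$. From~\eqref{A2} we have $\|(\Jup\Jdown)^*-\Jup\Jdown\|\le2\kappa\delta$. Hence~\eqref{A3} and Lemma~\ref{lem:psi} for $a_\eps^*$ show that
\[
 \|\psi(A_\eps)(1-\Jup\Jdown)\|=\|(1-\Jup\Jdown)^*\psi^*(A_\eps^*)\|\le C\delta N(\mu).
\]
The remaining three estimates now follow from the identities
\begin{align*}
 \psi(A_\eps)-\Jup\psi(A_0)\Jdown&=\Omega\Jdown+\psi(A_\eps)(1-\Jup\Jdown)=:\Delta,\\
 \Jdown\psi(A_\eps)-\psi(A_0)\Jdown&=\Jdown\Delta-(1-\Jdown\Jup)\psi(A_0)\Jdown,\\
 \psi(A_0)-\Jdown\psi(A_\eps)\Jup&=(1-\Jdown\Jup)\psi(A_0)-\Jdown\Omega.\qedhere
\end{align*}
\end{proof}

\subsection{Spectral convergence}
Theorem~3.12 of~\cite{MNP13} treats a compact set $K$ in the resolvent set of $A_0$, assuming that $K$ is connected and meets the resolvent set of $A_\eps$. Both assumptions can be dropped. The qualitative part of the following observation is the counterpart of B\"ogli's result~\cite{Bog17} for Weidmann's notion of convergence, compare~\cite{PZ22}.

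\begin{proposition}
Let $a_0$ be normalised and let $K$ be a compact subset of the resolvent set of $A_0$. There are $\delta_0,C_K>0$, depending also on $a_0$, such that for $a_\eps$ as in Definition~\ref{def:que} with $\delta\le\delta_0$ the set $K$ lies in the resolvent set of $A_\eps$ and
\[
 \|R_\eps(z)-\Jup R_0(z)\Jdown\|\le C_K\delta\qquad(z\in K).
\]
\end{proposition}

\begin{proof}
Put $T_0:=(1+A_0)^{-1}$, $T_\eps:=(1+A_\eps)^{-1}$, $\zeta:=1+z$ and $R_0:=R_0(z)$. Then $T_\eps=\Jup T_0\Jdown+\Err(\delta)$ by Theorem~\ref{thm:upper}, and $T_0+R_0=\zeta T_0R_0$. For $Q:=1-\zeta\Jup R_0\Jdown$ this identity gives
\[
 (1-\zeta\Jup T_0\Jdown)Q=1-\zeta^2\Jup T_0(1-\Jdown\Jup)R_0\Jdown=1+\Err(\delta),
\]
because $R_0\colon H_0\to V_0$ is bounded uniformly on $K$. The product in the opposite order is treated in the same way. So for small $\delta$ the operator $1-\zeta T_\eps=(A_\eps-z)T_\eps$ has an inverse of the form $Q+\Err(\delta)$. Consequently $R_\eps(z)$ exists and equals
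\[
 -T_\eps Q+\Err(\delta)=-\Jup T_0(1-\zeta R_0)\Jdown+\Err(\delta)=\Jup R_0\Jdown+\Err(\delta).\qedhere
\]
\end{proof}

\section{Optimality}\label{sec:optimal}

\subsection{Forms with lacunary spectrum}
We first construct forms for which the estimate of $\|\psi(A)\|_{H\to V}$ in Lemma~\ref{lem:psi} is attained. Here $\|\cdot\|$ and $\ip\cdot\cdot$ without an index refer to the Euclidean structure.

\begin{lemma}\label{lem:example}
Let $\theta_0>0$ and $Q:=25/\sin\theta_0$. Let $\lambda_1,\dots,\lambda_l$ satisfy $\lambda_1\ge6$ and $\lambda_{i+1}\ge Q\lambda_i$, and let $\nu_1,\dots,\nu_l>0$. Then there is an inner product on $H=\C^l$ with $\frac12\|\xi\|^2\le\|\xi\|_H^2\le\frac32\|\xi\|^2$ such that $A:=D_\lambda$ is associated with a normalised form, $\|\xi\|_V^2\le2\lambda_l\|\xi\|_H^2$, and
\[
 \max_{\|\xi\|=1}\|A^{-1/2}D_\nu\xi\|_V\ge c\,\|\nu\|_{\ell^p}.
\]
\end{lemma}

\begin{proof}
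Let $K$ be the upper triangular matrix with $K_{ii}=\nu_i^p$ and $K_{ij}=2(\nu_i\nu_j)^{p/2}$ for $i<j$. Its real part is the rank one matrix $((\nu_i\nu_j)^{p/2})$. Thus $K$ is accretive and $\|K\|\ge\|\nu\|_{\ell^p}^p$. Put $s:=2/p\in(0,1)$. The power $K^s$ is upper triangular with diagonal $(\nu_i^2)$. By a theorem of Kato~\cite{Kat61}, the $s$-th power of an m-accretive operator has its numerical range in $\overline\Sigma_{s\pi/2}$, which here is $\overline\Sigma_{\theta_0}$.

For $t>0$ and $v:=(t+K)^{-1}\xi$ we have
\[
 \Re\ip{Kv}{\xi}\ge\|Kv\|^2\ge\|K\xi\|^2/(t+\|K\|)^2.
\]
Inserting this into $K^s=\frac{\sin\pi s}\pi\int_0^\infty t^{s-1}K(t+K)^{-1}\dd t$ yields $\Re\ip{K^s\xi}\xi\ge(1-s)\|K\|^{s-2}\|K\xi\|^2$. Therefore
\begin{equation}\label{eq:Ks}
 \max_{\|\xi\|=1}\Re\ip{K^s\xi}\xi\ge(1-s)\|K\|^s\ge(1-s)\|\nu\|_{\ell^p}^2.
\end{equation}

The matrix $T:=D_\nu^{-1}K^sD_\nu^{-1}$ is upper triangular with unit diagonal and numerical range in $\overline\Sigma_{\theta_0}$. In particular $|T_{ij}|\le2$, as $\Re T\ge0$. Let $P$ be the Hermitian matrix with
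\[
 P_{ii}:=1,\qquad P_{ij}:=\tfrac12(\lambda_i/\lambda_j)^{1/2}T_{ij}\quad(i<j).
\]
Then $|P_{ij}|\le5^{-|i-j|}$, so $\|P-1\|\le1/2$. We define $\ip\xi\zeta_H:=\ip{P\xi}\zeta$. The form of $A$ is
\[
 a(\xi,\xi)=\ip{GA^{1/2}\xi}{A^{1/2}\xi},\qquad G:=A^{-1/2}PA^{1/2}=\tfrac12T+\bigl(\tfrac12+L\bigr),
\]
where $L$ is strictly lower triangular with $|L_{ij}|\le Q^{-(i-j)}$. Since $\|L\|\le\frac14\sin\theta_0$, the numerical range of $G$ lies in $\overline\Sigma_{\theta_0}$, and $\Re G\ge\frac14+\frac12\Re T$.

It follows that $\|\xi\|_V^2\ge\frac14\lambda_1\|\xi\|^2\ge\|\xi\|_H^2$, so $a$ is normalised. It also follows that $\|A^{-1/2}D_\nu\xi\|_V^2\ge\frac12\Re\ip{K^s\xi}\xi$, and~\eqref{eq:Ks} gives the lower bound. Finally, $\|A\xi\|_H\le\sqrt3\lambda_l\|\xi\|_H$ gives the upper bound for $\|\xi\|_V$.
\end{proof}

\begin{corollary}\label{cor:exponent}
Let $\theta_0>0$. There is a normalised form such that $\Bes_\rho(A)\not\subset V$ for all $\rho>r$ and $V\not\subset\Bes_{\rho'}(A^*)$ for all $\rho'<r'$.
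\end{corollary}

\begin{proof}
It suffices to consider $r<\rho\le2$ and the conjugate exponent $\rho'$. Fix an integer $d$ with $4^d\ge Q$, and apply the lemma with $\lambda_i=4^{di}$ and $\nu_i=1$. We obtain $x=A^{-1/2}\xi$ with $\|\xi\|=1$ and $\|x\|_V\ge cl^{1/p}$. Decomposing $x$ into its coordinates, placed at the indices $k=di$, shows that $\|x\|_{\Bes_\rho(A)}\le C\|\xi\|_{\ell^\rho}\le Cl^{1/\rho-1/2}$. Hence
\[
 \|x\|_V\ge cl^{1/r-1/\rho}\|x\|_{\Bes_\rho(A)}.
\]
For $y\in D(A)$ and $v\in D(A^*)$ we have $|a(y,v)|\le2^{-|j-k|}|y|_k|v|_j$, where $|v|_j$ is formed with $A^*$. This implies $\|x\|_V^2\le3\|x\|_{\Bes_\rho(A)}\|x\|_{\Bes_{\rho'}(A^*)}$, and so
\[
 \|x\|_{\Bes_{\rho'}(A^*)}\ge cl^{1/r-1/\rho}\|x\|_V.
\]
The orthogonal sum of these forms over all $l$ has the required properties by the closed graph theorem.
\end{proof}

\subsection{The lower bound}

\begin{theorem}\label{thm:lower}
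For all $\phi\in H^\infty(\Sigma_\theta)$ and $\delta\in(0,1]$,
\[
 c\,\Phi_\delta(m^\R(\phi))\le E(\phi,\delta)\le C\,\Phi_\delta(m(\phi)).
\]
For the lower bound it suffices to consider finite-dimensional spaces and isometries $\Jup$ with $\Jdown=(\Jup)^*$.
\end{theorem}

\begin{proof}
The upper bound is Theorem~\ref{thm:upper}. Write $E:=E(\phi,\delta)$. For $0\le k\le n$ choose $\lambda_k\in[4^k,4^{k+1}]$ with $|\phi(\lambda_k)|=m_k^\R(\phi)$, and put $\nu_k:=\lambda_k^{1/2}|\phi(\lambda_k)|$. Then $\nu_k\ge2^km_k^\R(\phi)$ and $\lambda_k\le4\delta^{-2}$. We show that $E\ge\sup_{k>n}m_k^\R(\phi)$ and $E\ge c\delta N(\nu)$. In all examples below $\Jup$ is an isometry and $\Jdown=(\Jup)^*$, so that~\eqref{A2} and the first condition in~\eqref{A3} hold trivially.

\emph{Step 1.} Let $\lambda\ge\delta^{-2}$. Take $A_0=1$ on $\C$ and $A_\eps=\diag(1,\lambda)$ on $\C^2$. Let $\Jup=\Jup_1$ be the inclusion of the first coordinate and $\Jdown_1=\Jdown$. Definition~\ref{def:que} is satisfied, and the error is $|\phi(\lambda)|$. Since $4^{n+1}>\delta^{-2}$, this proves $E\ge\sup_{k>n}m_k^\R(\phi)$.

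\emph{Step 2.} Let $a$ be a normalised form on a finite-dimensional space $H$ with $\|f\|_V\le3\delta^{-1}\|f\|_H$. We claim that
\begin{equation}\label{eq:HV}
 E\ge\tfrac17\delta\,\|\phi(A)\|_{H\to V}.
\end{equation}
Let $X$ be the positive operator on $H$ with $\|Xf\|=\frac\delta6\|f\|_V$. Then $X\le1/2$, and $Z:=(1-X^2)^{1/2}$ satisfies $0\le1-Z\le X$. We take $A_0:=A$ on $H$ and $A_\eps:=A\oplus4\delta^{-2}$ on $H\oplus H$, with
\[
 \Jup f:=(Zf,Xf),\qquad\Jup_1f:=(f,0),\qquad\Jdown_1(u,v):=u .
\]
The left-hand side of~\eqref{A4} vanishes. Since $X$ and $Z$ commute and $\|v\|\le\frac\delta2\|(u,v)\|_{V_\eps}$, we have
\[
 \|(\Jup-\Jup_1)f\|\le2\|Xf\|\le\tfrac\delta3\|f\|_V,\qquad
 \|(\Jdown-\Jdown_1)(u,v)\|\le\|Xu\|+\|Xv\|\le\delta\|(u,v)\|_{V_\eps}.
\]
As $\Jup\Jdown$ is the orthogonal projection onto the range of $\Jup$,
\[
 \|(1-\Jup\Jdown)(u,v)\|\le\|(u,v)-\Jup u\|\le2\|Xu\|+\|v\|\le\delta\|(u,v)\|_{V_\eps}.
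\]
So the forms are quasi-unitarily equivalent. The second component of $(\phi(A_\eps)-\Jup\phi(A_0)\Jdown)(u,0)$ is $-X\phi(A)Zu$, and $Z\ge\sqrt3/2$. This proves~\eqref{eq:HV}. Taking $H=\C$ and $A=\lambda_k$ we obtain in particular
\begin{equation}\label{eq:sup}
 E\ge\tfrac17\delta\,\|\nu\|_{\ell^\infty}.
\end{equation}

\emph{Step 3: the case $\theta_0>0$.} Let $d$ be the least integer with $4^{d-1}\ge Q$. Split the indices $2\le k\le n$ with $\nu_k>0$ into residue classes modulo $d$. Lemma~\ref{lem:example} applies to the numbers $\lambda_k$ and $\nu_k$ in each class, and the resulting form is admissible in Step~2. The matrix $\phi(A)$ is the product of $A^{-1/2}D_\nu$ with a diagonal matrix whose entries have modulus one. Thus~\eqref{eq:HV} bounds the $\ell^p$-norm of $\nu$ over each class by $CE/\delta$. The indices $0$ and $1$ are covered by~\eqref{eq:sup}. Hence $E\ge c\delta N(\nu)$.

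\emph{Step 4: the case $\theta_0=0$.} Let $S:=\diag(\lambda_0^{1/2},\dots,\lambda_n^{1/2})$, let $W$ be a contraction on $\C^{n+1}$, and put $W_+:=W-W_-$. We sum over diagonals for the first two of the following estimates, and over columns or rows for the other two:
\begin{equation}\label{eq:W}
 \|S^{-1}W_-S\|\le4,\quad\|SW_+S^{-1}\|\le2,\quad\|W_-S\|\le4/\delta,\quad\|SW_-\|\le4/\delta .
\end{equation}
With $t:=\delta/16$ define
\[
 B:=tW_-S,\qquad B_1:=-tW_+S,\qquad B_2:=S^{-2}B_1^*S^2 .
\]
Then $\|B\|\le1/4$. We take $A_0=A_\eps=A:=S^2\oplus S^2$ and
\[
 \Jup:=\begin{pmatrix}(1-B^*B)^{1/2}&-B^*\\B&(1-BB^*)^{1/2}\end{pmatrix},\quad
 \Jup_1:=\begin{pmatrix}1&-B_2\\B_1&1\end{pmatrix},\quad
 \Jdown_1:=\begin{pmatrix}1&B_2\\-B_1&1\end{pmatrix}.
\]
The operator $\Jup$ is unitary, so~\eqref{A3} holds. Moreover $\Jdown_1=A^{-1}(\Jup_1)^*A$, so the left-hand side of~\eqref{A4} vanishes. From~\eqref{eq:W} we get
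\begin{gather*}
 \|(B-B_1)S^{-1}\|\le t,\qquad\|B^*S^{-1}\|\le4t,\qquad\|B_2S^{-1}\|\le2t,\\
 \|BB^*S^{-1}\|\le t,\qquad\|B^*BS^{-1}\|\le t^2\|SW_-^*S^{-1}\|\,\|SW_-\|\le t .
\end{gather*}
Since $0\le1-(1-y)^{1/2}\le y$ on $[0,1]$, both norms in~\eqref{A1} are at most $9t<\delta$. Thus Definition~\ref{def:que} is satisfied.

The error equals $\|\Jup\phi(A)-\phi(A)\Jup\|$. The lower left block of this commutator is
\[
 t\,W_-S\phi(S^2)-t\,\phi(S^2)S\,(S^{-1}W_-S),
\]
so $E\ge t(\|W_-D_\nu\|-4\|\nu\|_{\ell^\infty})$. In the definition of $N(\nu)$ the rows with $j>n$ contribute at most $\|\nu\|_{\ell^\infty}$. Taking the supremum over $W$, we arrive at $E\ge t(N(\nu)-5\|\nu\|_{\ell^\infty})$. Together with~\eqref{eq:sup} this gives $E\ge\delta N(\nu)/51$.
\end{proof}

\begin{remark}
The lower bound is also attained along a single sequence of forms with a fixed limit. For each $\delta=2^{-l}$ choose a pair as in the proof, and let $a_0$ be the orthogonal sum of the first members of these pairs. Let $a_l$ be the same sum with the $l$-th summand replaced by its partner, and extend the identification operators by the identity on the other summands. Then $a_l$ and $a_0$ are $2^{-l}$-$1$-quasi-unitarily equivalent, and the error is that of the $l$-th pair.
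\end{remark}

\subsection{Explicit rates}
We call $\phi\in H^\infty(\Sigma_\theta)$ \emph{regular} if $m_k(\phi)\le C_\phi|\phi(t)|$ for all $k\ge0$ and $t\in[4^k,4^{k+1}]$. In the following statements, $\asymp$ denotes equality up to factors that do not depend on $\delta$.

\begin{corollary}\label{cor:rates}
\begin{enumerate}
\item If $\phi$ is regular, then $E(\phi,\delta)\asymp\Phi_\delta(m(\phi))$.
\item If $\phi$ is regular and $\theta_0>0$, then $E(\phi,\delta)=\Err(\delta)$ if and only if
\[
 \int_1^\infty|t^{1/2}\phi(t)|^{\pi/\theta_0}\,\frac{\mathrm dt}t<\infty.
\]
\item For $s>0$ and $\delta\le1/16$ we have $E((1+z)^{-s},\delta)\asymp\varrho_s(\delta)$, with $\varrho_s$ as in~\eqref{eq:rates}.
\end{enumerate}
\end{corollary}

\begin{proof}
Part~(1) is immediate from Theorem~\ref{thm:lower}. The integral in~(2) is finite if and only if $(2^km_k(\phi))\in\ell^p$. This is necessary for $\Phi_\delta(m(\phi))=\Err(\delta)$. It is also sufficient, since it implies $\sup_{k>n}m_k(\phi)=\Err(2^{-n})$.

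In~(3) we have $2^km_k\asymp2^{(1-2s)k}$, and for $s\ne1/2$ the claim follows from~\eqref{eq:N}. For $s=1/2$ we need the value of $N$ on a sequence of $n+1$ ones. It is $(n+1)^{\theta_0/\pi}$ if $\theta_0>0$. If $\theta_0=0$, it is comparable to $\log(n+2)$, because this is the order of the norm of the triangular projection $W\mapsto W_-$ on matrices of size $n+1$, see~\cite{KP70}.
\end{proof}

For instance, if $0<\theta_0<\theta\le\pi/2$, then $(1+z)^{-1/2}(\log(2+z))^{-\beta}$ converges at the rate $\delta$ for all forms precisely when $\beta>\theta_0/\pi$.

\begin{remark}
Every regular rate of decay occurs. Let $w>0$ be bounded, measurable and constant on $(0,1]$, and let $w(t)/w(t')$ be bounded for $1/4\le t/t'\le4$. Then
\[
 \phi(z):=\exp\Bigl(\pi^{-1/2}\int_\R\mathrm e^{-(\log z-x)^2}\log w(\mathrm e^x)\dd x\Bigr)
\]
satisfies $|\phi(z)|\asymp w(|z|)$ on $\Sigma_\theta$. So the supremum of $E(\phi,\delta)$ over all $\phi$ with $|\phi(z)|\le w(|z|)$ is comparable to $\Phi_\delta((w(4^k))_k)$. For an individual function that is much smaller on the real axis than on the sector, the two bounds in Theorem~\ref{thm:lower} can differ, and we do not determine the exact error in that case.
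\end{remark}

The second half of Theorem~3.7 of~\cite{MNP13} is the case $s=1$ of the next result. In particular, the rate $\delta$ persists on $D(A_\eps^s)$ for every $s>1/2$.

\begin{corollary}
In the situation of Theorem~\ref{thm:upper}, let $s>0$ and $\delta\le1/16$. Then
\[
 \|\phi(A_\eps)u-\Jup\phi(A_0)\Jdown u\|\le C_s\,\varrho_s(\delta)\,\|\phi\|_\infty\|(1+A_\eps)^su\|\qquad(u\in D(A_\eps^s)).
\]
\end{corollary}

\begin{proof}
Let $\chi(z):=(1+z)^{-s}$. The operator $(\phi(A_\eps)-\Jup\phi(A_0)\Jdown)\chi(A_\eps)$ equals
\[
 \bigl((\phi\chi)(A_\eps)-\Jup(\phi\chi)(A_0)\Jdown\bigr)-\Jup\phi(A_0)\bigl(\Jdown\chi(A_\eps)-\chi(A_0)\Jdown\bigr).
\]
Now apply Theorem~\ref{thm:upper} to $\phi\chi$ and to $\chi$, and use~\eqref{eq:CD}.
\end{proof}

\begin{example}
Consider the Laplacians with non-local Robin conditions on tubes of thickness $\eps$ from Section~5 of~\cite{MNP13}. Under the assumptions of Theorem~5.9 there, their forms are equi-elliptic and quasi-unitarily equivalent to a form on the skeleton graph with $\delta=\Err(\eps^{1/2})$. By Remark~\ref{rem:normalise} and Theorem~\ref{thm:upper},
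\[
 \|(\omega+1+A_\eps)^{-s}-\Jup(\omega+1+A_0)^{-s}\Jdown\|=\Err(\varrho_s(\eps^{1/2})),
\]
which is $\Err(\eps^s)$ for $0<s<1/2$. Our lower bounds concern the class of all forms, and we make no claim of optimality for this particular family.
\end{example}

\end{document}
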